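# Unstable modes of the vortex chain produced by the snake instability of a dark soliton

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stationary chain of $k$ alternating vortices that bifurcates from a dark soliton in a two-dimensional channel with Neumann walls. For the Gross-Pitaevskii equation with any damping, we prove that every chain with $k\ge2$ is linearly and nonlinearly unstable, at every vortex spacing. All growth rates are real. There are at least $k-1$ growing modes without damping and at least $k$ with damping, and both numbers are exact at large spacing. In that limit we also determine all the undamped growth rates.

## I. INTRODUCTION

Ultracold atomic gases make it possible to watch one defect of a superfluid turn into another. A standard example is the dark soliton, which is unstable against transverse bending [1] and breaks up into vortices [2].

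Orito and Ichinose [3] followed this process numerically with a pair of extended stream functions, $\tilde\chi$ and $\tilde\Phi$, for the incompressible and compressible currents. They identified four stages, the last of which is a straight line of alternating vortices. They found this line to be long-lived and described it as stable against pair annihilation.

The corresponding stationary states have since been constructed in a channel with Neumann walls. Aftalion, Gravejat and Sandier [4] obtained the $k$-vortex chain near its bifurcation from the soliton, and expected its Hessian to have $k$ negative eigenvalues there. Aftalion and Nguyen [5] obtained it at all larger widths, and Gravejat and Parmeshwar [6] constructed travelling analogues. These works leave the time-dependent problem open. Related states in three dimensions are unstable according to numerical Bogoliubov spectra [7]. For point vortices, the instability of rows is classical [8], and the point-vortex motion law has been derived from the Gross-Pitaevskii equation (GPE) for small cores [9]. That law does not give the Bogoliubov spectrum, and it does not apply to overlapping cores.

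In this paper, we prove that the chain is unstable at every spacing, count its growing modes, and confirm the expectation of Ref. [4]. For large spacing $d$ and no damping, the growth rates in physical units are asymptotic to $(\hbar/2M)\,\pi^2m(k-m)/(kd)^2$, $m=1,\dots,k-1$, where $M$ is the atomic mass.

The paper is arranged as follows. Section II introduces the chain and estimates the energy of its fluctuations cell by cell. Section III states and proves the instability theorem. Section IV is the conclusion.

## II. VORTEX CHAIN AND THE ENERGY OF ITS FLUCTUATIONS

We take the dissipative GPE of Ref. [3] without rotation. With time, length and density in units of $1/\bar\mu$, $1/\sqrt{2\bar\mu}$ and $\bar\mu/g$, it reads
$$(i-\gamma)\partial_t\Psi=-\Delta\Psi+(|\Psi|^2-1)\Psi,\qquad\gamma\ge0.\tag{1}$$
The channel is $\Omega=\mathbb R\times(-h,kd-h)$, with $h=d/2$ and $\partial_y\Psi=0$ on the walls. It consists of the cells $D_l=\mathbb R\times(ld-h,ld+h)$, $0\le l<k$, with centers $z_l=(0,ld)$. We write $z=(x,y)$, $D=D_0$ and $D^+=(0,\infty)\times(0,h)$. The disc of radius $R$ about the origin is $B_R$. Positive constants $c,C$ do not depend on $d$.

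We use the following existence result (Theorem 1.1 of Ref. [5], in our notation). Let $S=\tanh(x/\sqrt2)$. Minimize $\int_D\frac12|\nabla u|^2+\frac14(1-|u|^2)^2$ over $u=a+ib\in S+H^1(D)$, with $a$ odd in $x$ and even in $y$, and $b$ even in $x$ and odd in $y$.

- For $d\le\sqrt2\pi$, the only minimizer is $S$.
- For $d>\sqrt2\pi$, there are exactly two minimizers $a\pm ib$. They satisfy $|u|<1$, $a>0$ for $x>0$, and $b>0$ for $y>0$.

Let $d>\sqrt2\pi$. Repeated reflection in the cell walls extends $u$ to a smooth stationary solution of period $2d$ in $y$, with a vortex of sign $s_l=(-1)^l$ at $z_l$. This is the chain. We set
$$\rho=|u|^2,\qquad V=1-\rho,\qquad u=\sqrt\rho\,e^{i\theta},\qquad\vec j=\rho\nabla\theta.$$
In the language of Ref. [3], $\tilde\Phi=0$ and the cell walls are level lines of $\tilde\chi$.

We regard a fluctuation $W=\phi+i\psi$ as a vector in $\mathbb R^2$ and write $J$ for multiplication by $i$. The operator $H=-\Delta-V$ annihilates $a$ and $b$. The Hessian and its quadratic form are
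$$LW=HW+2(u\cdot W)u,\qquad Q(W)=\int|\nabla W|^2-V|W|^2+2(u\cdot W)^2.$$
A subscript on $Q$ indicates the region of integration, and $H[\cdot]$ is the form of $H$. A *growing mode* is a nonzero $W\in H^2(\Omega;\mathbb C^2)$, with Neumann conditions, such that
$$LW=\lambda(J-\gamma)W,\qquad\operatorname{Re}\lambda>0.\tag{2}$$

We call $W$ *longitudinal* if $\phi$ is odd and $\psi$ is even in $x$, and *transverse* in the opposite case. Thus $u_y$ is longitudinal, while $u_x$ and $iu$ are transverse. The operator $L$ preserves the two types and $J$ exchanges them.

We need two ground-state formulas. The first was used in Ref. [5], and the second extends an idea used for the planar vortex [10]. If $f>0$ solves $Hf=0$, then
$$H[\psi]\ge\int f^2|\nabla(\psi/f)|^2.\tag{3}$$
Next, let $f_1,f_2>0$ solve the system
$$(H+2a^2)f_1=2abf_2,\qquad(H+2b^2)f_2=2abf_1\quad\text{in }D^+.\tag{4}$$
Then
$$Q_{D^+}(W)\ge\int f_1^2\Big|\nabla\frac\phi{f_1}\Big|^2+f_2^2\Big|\nabla\frac\psi{f_2}\Big|^2+2abf_1f_2\Big(\frac\phi{f_1}+\frac\psi{f_2}\Big)^2.\tag{5}$$
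In both formulas we assume that, on each side of the region, either the positive solution obeys a Neumann condition, or it vanishes together with the corresponding test function. Integration by parts gives equality for test functions with compact support away from the zeros. Density and Fatou's lemma give the general case.

**Lemma 1.** *(a) The functions $a_x,-b_x,-a_y,b_y$ are positive in $D^+$.*

*(b) For transverse $W\in H^1(D)$, $Q_D(W)\ge0$, with equality only for multiples of $u_x$.*

*(c) For longitudinal $W\in H^1(D)$, $Q_D(W)\ge0$ if $W=0$ on both walls, or if $\psi=0$ on $y=0$, or if $\psi=0$ on $x=0$.*

*Proof.* Both $(a_x,-b_x)$ and $(-a_y,b_y)$ solve Eq. (4). Testing it with their negative parts $n_1,n_2$ gives
$$H[n_1]+H[n_2]+2\int(an_1-bn_2)^2\le0.$$
For the first pair, $n_1=n_2=0$ on $x=0$. By Eq. (3) they are multiples of $a\notin L^2$, so they vanish. For the second pair, $n_1=n_2=0$ on $y=0$ and $y=h$. They are then multiples of $b$, and again vanish. The strong maximum principle gives (a).

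Now split $W$ according to parity in $y$. This yields four $Q$-orthogonal classes, listed by the parities in $(x,y)$.

| Type | $\phi$ | $\psi$ | Positive solutions | Null direction |
|---|---|---|---|---|
| transverse | even, even | odd, odd | $(a_x,-b_x)$ in Eq. (5) | $u_x$ |
| transverse | even, odd | odd, even | $b$ and $a$ in Eq. (3) | $iu$ |
| longitudinal | odd, even | even, odd | $a$ and $b$ in Eq. (3) | none |
| longitudinal | odd, odd | even, even | $(-a_y,b_y)$ in Eq. (5) | $u_y$ |

Only the last line requires $W=0$ on the walls. Since $iu\notin L^2$, this proves (b) and the first case of (c). In the other two cases, apply Eq. (3) with $f=|a|$ to $\phi$, and with $f=|b|$ or $|a|$ to $\psi$. ∎

Put $\kappa=\pi/d$. We have the identity
$$Q(W)=Q(W\cos\kappa y)+Q(W\sin\kappa y)-\kappa^2\|W\|^2.$$
The cosine vanishes on the cell walls and the sine on the lines $y=ld$. Lemma 1 therefore gives
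$$L\ge-\kappa^2.\tag{6}$$

**Lemma 2.** *In $D$, $|\nabla u|^2\le V$ and $V+|\nabla V|+|\nabla^2V|\le C/|z|^2$.*

*Proof.* The first bound is due to Smyrnelis [11]. The function $P=|\nabla u|^2-V$ satisfies $\Delta P\ge2\rho P$, is periodic in $y$, and tends to zero as $|x|\to\infty$. Hence $P\le0$, and
$$\Delta V=2\rho V-2|\nabla u|^2\ge-2V^2.$$

On the disc of radius $|z|/2$ about $z\in D$, one of $a,b$ has no zero. Equation (3) then gives $\int V\eta^2\le\int|\nabla\eta|^2$ for $\eta$ supported in that disc. With a logarithmic cutoff, $\int V\le2\pi/\ln(1/\delta)$ on the concentric disc of radius $\delta|z|/2$.

Heinz's inequality [12] states that if $V\ge0$, $\Delta V\ge-2V^2$ and $\int V<\pi/16$ on a disc, then $V$ at the center is at most eight times its mean. A fixed small $\delta$ gives $V\le C/|z|^2$. Interior estimates on unit discs, first for $L\nabla u=0$ and then for the equation of $V$, bound the derivatives. ∎

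Fix $R>1$ such that $V\le1/10$ in $D\setminus B_R$, and write $W=u(p+iq)$ there. Since $\nabla\cdot\vec j=0$, the integrand $e$ of $Q$ equals $e_0+\nabla\cdot\vec F$, where
$$e_0=\rho|\nabla p|^2+\rho|\nabla q|^2+4p\,\vec j\cdot\nabla q+2\rho^2p^2,\qquad\vec F=\tfrac12(p^2+q^2)\nabla\rho-2pq\,\vec j.$$
The bound $|\vec j|^2\le\rho V$ gives $e_0\ge c(|\nabla p|^2+p^2+|\nabla q|^2)$. The field $\vec F$ is tangent to the walls, because they are streamlines and $\rho_y=0$ on them. For a cutoff $\sigma$ equal to one on $B_R$ and supported in $B_{R+1}$, we obtain
$$Q_D(W)=\int_D\sigma e+(1-\sigma)e_0+\vec F\cdot\nabla\sigma\ \ge\ c\|W\|_*^2-C\int_{D\cap B_{R+1}}|W|^2,\tag{7}$$
where
$$\|W\|_*^2=\|W\|_{H^1(D\cap B_{R+1})}^2+\int_{D\setminus B_R}|\nabla p|^2+p^2+|\nabla q|^2.$$
Equation (7) defines $Q_D$ whenever $\|W\|_*<\infty$. In this sense $Q_D(iu,W)=0$ for all such $W$.

**Lemma 3.** *For large $d$, $Q_D(W)\ge c\|W\|_*^2$ if $W$ is orthogonal to $u_x$, $u_y$ and $iu$ in $L^2(B_1)$.*

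*Proof.* Otherwise there are $d\to\infty$ and such $W$ with $\|W\|_*=1$ and $\limsup Q_D(W)\le0$. Along a subsequence, $u$ converges locally to an entire solution. By Lemma 2 its modulus tends to one at infinity, so neither $a$ nor $b$ vanishes identically. The strong maximum principle then preserves the strict signs of $a$, $b$ and their derivatives in the quadrant.

By Eq. (7), the fluctuations have a nonzero weak limit $W$ with $Q_{\mathbb R^2}(W)\le0$. Since $\nabla q\in L^2$, the logarithmic Hardy inequality provides compactly supported cutoffs $\eta\to1$ with $\int|\nabla\eta|^2q^2\to0$. Thus $Q(\eta W)\to Q(W)$.

All four lines of the table now apply, because there are no walls. They show that $W$ is a combination of $u_x$, $u_y$ and $iu$. The orthogonality conditions force $W=0$, a contradiction. ∎

## III. INSTABILITY OF THE VORTEX CHAIN

Let $n$ be the number of negative eigenvalues of $L$ on $\Omega$, and let $N$ be the number of linearly independent growing modes.

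**Theorem.** *Let $d>\sqrt2\pi$, $k\ge1$ and $\gamma\ge0$.*

*(A) Every growth rate is real, with $\lambda\le\sqrt2\pi/d$ and $\gamma\lambda\le\pi^2/d^2$.*

*(B) We have $k\le n\le Ck$ with an absolute constant $C$. If $\gamma>0$, then $N=n$. If $\gamma=0$, then $k-1\le N\le n$.*

*(C) There are $d_->\sqrt2\pi$ and $d_+$, independent of $k$, such that $n=k$ for $d<d_-$ and for $d>d_+$. If $d>d_+$ and $\gamma=0$, then $N=k-1$.*

*(D) For $\gamma=0$, fixed $k$ and $d\to\infty$, the growth rates are*
$$\lambda_m=\frac{\pi^2m(k-m)}{(kd)^2}\,(1+o(1)),\qquad m=1,\dots,k-1.$$

*(E) If $N\ge1$, in particular if $k\ge2$, Eq. (1) has a solution for $t\le0$ with $\|\Psi(t)-u\|_{H^2}\to0$ as $t\to-\infty$, whose density at $t=0$ is at a positive uniform distance from all translates of $\rho$. Hence the chain is orbitally unstable.*

**Reality of the rates.** Write $W=w+v$, with $w$ longitudinal and $v$ transverse. Equation (2) becomes
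$$(L+\gamma\lambda)w=\lambda Jv,\qquad(L+\gamma\lambda)v=\lambda Jw.\tag{8}$$
In particular $w\ne0$. Pairing these equations with $w$ and $v$ gives
$$Q(w)/\lambda+Q(v)/\bar\lambda+\gamma\|W\|^2=0.$$
Summing Lemma 1(b) over the cells gives $Q(v)\ge0$. If $\lambda$ were not real, the imaginary part would give $Q(w)=Q(v)$. The real part would then force $\gamma=0$ and $Lv=0$, so $w=0$. Hence $\lambda$ is real, and we may take $W$ real.

Normalize $\|w\|=1$ and put $E=Q(v)+\gamma\lambda\|v\|^2=-Q(w)-\gamma\lambda$. Note that $Q(Jw)\le Q(w)+2$. The Cauchy-Schwarz inequality for the nonnegative transverse form of $L+\gamma\lambda$ gives
$$\lambda^2=\langle(L+\gamma\lambda)v,Jw\rangle^2\le E(2-E).$$
By Eq. (6), $0<E\le\kappa^2-\gamma\lambda$. This proves (A), and also shows that $Q(w)<0$.

**Negative directions.** Extend fluctuations evenly across the walls of $\Omega$. The operator
$$W\mapsto\tfrac12[W(x,y+2d)+W(x,y-2d)]$$
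commutes with $L$ and $J$. Its eigenspaces $\mathcal H_m$, $0\le m\le k/2$, consist of the Fourier modes $\cos[m'\pi(y+h)/kd]$ with $m'\equiv\pm m\pmod k$. Let $n_m$ be the number of negative eigenvalues of $L$ in $\mathcal H_m$. The corresponding eigenfunctions are longitudinal.

For $\beta\in\mathbb R^k$, let $G_\beta$ equal $\beta_lu_y$ in $D_l$. Since $u_y$ vanishes on the cell walls and $Lu_y=0$, we have $G_\beta\in H^1(\Omega)$, and $Q$ vanishes identically on this $k$-dimensional space.

By Hopf's lemma and Lemma 1(a), $b_{yy}\ne0$ on the walls. If $LG_\beta=0$, continuity of $\partial_yG_\beta$ makes all $\beta_l$ equal, and the Neumann condition makes them zero. So for any basis $G_i$ of this space there are $Z_i$ with $Q(G_i,Z_{i'})=\delta_{ii'}$. For small $\epsilon>0$, $Q$ is negative definite on the span of the $G_i-\epsilon Z_i$.

Choose the basis $\beta_l=\sin[m'\pi(l+\frac12)/k]$, $1\le m'\le k$. Its element $m'$ lies in the class with $m\equiv\pm m'$, and the $Z_i$ can be projected onto the same classes. Therefore
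$$n_m\ge\#\{1\le m'\le k:\ m'\equiv\pm m\ (\mathrm{mod}\ k)\}.\tag{9}$$
Thus $n\ge k$, and the classes $m\ge1$ contribute at least $k-1$.

For the upper bound we use $Q=\sum_lQ_{D_l}$. Cut $D\cap B_{R+1}$ by a fixed fine grid into boundedly many convex pieces. By Eq. (7) and the Poincaré inequality, $Q_D\ge0$ on functions with zero mean on every piece. Hence $n\le Ck$.

**Counting the modes.** We reduce Eq. (8) to a self-adjoint problem, as in the standard eigenvalue counts [13]. The operator $L$ is a relatively compact perturbation of $\mathrm{diag}(-\Delta+2,-\Delta)$. Its essential spectrum is therefore nonnegative, and is bounded away from zero in $\mathcal H_m$ for $m\ge1$. By Lemma 1(b) and continuity across the walls, its transverse kernel is spanned by $u_x\in\mathcal H_0$.

Consequently, if $\gamma>0$ or $m\ge1$, the transverse part of $L+\gamma\lambda$ has a bounded positive inverse for $\lambda>0$. Equation (8) is then equivalent to $K(\lambda)w=0$, where
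$$K(\lambda)=L+\gamma\lambda+\lambda^2J^*(L+\gamma\lambda)^{-1}J.$$
The difference $K(\lambda)-L$ is bounded, norm-continuous and strictly increasing in $\lambda$, and it tends to zero as $\lambda\to0$. The essential spectrum of $K(\lambda)$ is strictly positive.

For $\|w\|=1$ put $\tau=Q(w)+\gamma\lambda\ge-1$. The Cauchy-Schwarz inequality gives $\langle Kw,w\rangle\ge\tau+\lambda^2/(\tau+2)$, which is positive for $\lambda\ge2$. Each of the $n_m$ negative min-max levels of $L$ therefore crosses zero exactly once, and no other level does. So $\mathcal H_m$ contains exactly $n_m$ growing modes.

In the remaining case $\gamma=0$, $m=0$, Eq. (8) gives
$$Q(w,w')=-\frac{\lambda}{\lambda'}Q(v,v')=-\frac{\lambda'}{\lambda}Q(v,v')$$
for any two modes. Modes with different rates thus have $Q$-orthogonal longitudinal parts. Since $Q(w)<0$ for each mode, there are at most $n_0$ of them. This completes (B).

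**The exact value of $n$.** It suffices to show that $Q_D$ has at most one negative direction. For large $d$ this follows from Lemma 3, because longitudinal functions are orthogonal to $u_x$ and $iu$ by parity.

Suppose that it fails along a sequence $d\downarrow\sqrt2\pi$. Any local limit of $u$ is an admissible competitor at $d=\sqrt2\pi$ with energy at most that of $S$, so it equals $S$. Two negative directions in the last line of the table yield an even-even $\psi$ with $H[\psi]<0$ and $\int_{|x|<1}\psi=0$. For a cutoff $\sigma(x)$ equal to one on $|x|\le1$ and supported in $|x|<2$,
$$H[\psi]=\int\sigma(|\nabla\psi|^2-V\psi^2)+(1-\sigma)a^2|\nabla(\psi/a)|^2+\psi^2\,\nabla\sigma\cdot\nabla a/a.$$
Normalizing in $L^2(|x|<2)$ gives a nonzero limit for which this expression, with $u=S$, is nonpositive.

The nonconstant Fourier modes in $y$ contribute positively, since $4\kappa^2=2>V$. The $y$-average has a zero $x_0\in(0,1)$. Its contribution is positive on $(x_0,\infty)$ by Eq. (3) with $f=S$, and on $(0,x_0)$ because $(\pi/2)^2>V$. The limit must therefore vanish, a contradiction. Hence $n=k$ in both regimes, and equality holds in Eq. (9).

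We note that Ref. [5] states, for all $d>\sqrt2\pi$, that $H[\psi]\ge0$ on $D$ whenever $\int V\psi=0$. This would give $n=k$ at every spacing, but it fails for large $d$. For a radial function $\eta(s)$ supported in $R<s<h$, the unit winding of $\theta$ gives
$$H[\sqrt\rho\,\eta]=\int\rho\big(|\nabla\eta|^2-|\nabla\theta|^2\eta^2\big)\le2\pi\int\Big(\eta'^2-\frac{0.9\,\eta^2}{s^2}\Big)s\,ds.$$
The right side is negative for $\eta=\sin[\frac\pi4\ln(s/s_0)]$ on $s_0<s<e^4s_0$. For large $d$, two disjoint annuli of this kind fit in the cell, and a combination of the two functions meets the constraint. The existence theorem quoted in Sec. II does not depend on that inequality.

**Growth rates at large spacing.** Let $\gamma=0$ and $d\to\infty$. As in derivations of the vortex motion law [9], we test the equation against localized translations.

By Lemma 2, $\Delta\theta=O(|z|^{-3})$, and $0<\theta<\pi/2$ in $D^+$. Hence $\theta(dZ)$ converges in $H^2_{\rm loc}$, away from the points $Z_l=z_l/d$, to the bounded harmonic function with the same boundary conditions. In complex notation this function is
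$$\Theta=\arg\tanh(\pi Z/2).$$

Let $\zeta$ be a radial cutoff, equal to one on $B_{1/8}$ and supported in $B_{1/4}$. Put $\zeta_l=\zeta((z-z_l)/d)$ and $T_l^\nu=\zeta_lu_\nu$ for $\nu=x,y$. Since $Lu_\nu=0$,
$$Q(T_l^\nu)=\int|\nabla\zeta_l|^2|u_\nu|^2=O(d^{-2}),\qquad Q(T_l^\nu,W)=\int\nabla\zeta_l\cdot(u_\nu\cdot\nabla W-W\cdot\nabla u_\nu).$$
In the second integral we may subtract from $q$ its mean on the annulus $A=\{d/8<|z-z_l|<d/4\}$, because $Q(T_l^\nu,iu)=0$. On $A$, the $p$-component of $u_\nu$ and its gradient are $O(d^{-2})$, and $\vec j=O(d^{-1})$. The Poincaré inequality then gives
$$Q(T_l^\nu,W)=\int\rho\,\nabla\zeta_l\cdot(\theta_\nu\nabla q-q\nabla\theta_\nu)+O(d^{-2}\|W\|_A)=O(d^{-1}\|W\|_A),\tag{10}$$
where $\|W\|_A^2=\int_A|\nabla p|^2+p^2+|\nabla q|^2$.

We also need the estimate
$$\int_D|Jr\cdot u_\nu|\le C(\ln d)^{3/2}\|r\|_*\tag{11}$$
for any fluctuation $r$. Outside $B_R$ the integrand is at most $C(|p|/|z|+|q|/|z|^2)$. The first term is handled by the Cauchy-Schwarz inequality. For the second, the mean square of $q$ is at most $C\ln d\,\|r\|_*^2$ on each dyadic annulus inside $B_h$. It is at most $C(\ln d+i)\|r\|_*^2$ on the $i$-th square of side $d$ further out. Summing gives Eq. (11).

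Now let $W$ be a growing mode in $\mathcal H_m$. In each cell write
$$W=\alpha_lT_l^x+\beta_lT_l^y+\tau_l\,iu+r_l,$$
with $r_l$ satisfying the conditions of Lemma 3, and put $\xi_l=(\alpha_l,\beta_l)$. Since $Q(W)=\lambda\langle JW,W\rangle=0$, Lemma 3 and Eq. (10) give $\|r_l\|_*\le C|\xi|/d$. If $\xi$ vanished, $W$ would be a multiple of $iu\notin L^2$ in each cell. So we can normalize $|\xi|=1$.

The winding of $u$ gives $\int\zeta_l^2\,Ju_x\cdot u_y\to\pi s_l$, and $\langle J(iu),T_l^\nu\rangle=0$ by parity. Testing $LW=\lambda JW$ and using Eq. (11), we find
$$Q(T_l^x,W)=\lambda[-\pi s_l\beta_l+o(1)],\qquad Q(T_l^y,W)=\lambda[\pi s_l\alpha_l+o(1)].\tag{12}$$
The left sides are $O(d^{-2})$. Along a subsequence, $\xi$ therefore converges and $d^2\lambda\to\Lambda<\infty$.

The component of $LW=\lambda JW$ along $iu$ is the continuity equation
$$-\nabla\cdot(\rho\nabla q+2p\vec j)=\lambda\rho p.$$
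On compact sets of $Z=z/d$ that avoid the vortices, the $L^2(dz)$ norms of $p$ and $\nabla q$ are $O(1/d)$. Hence $d\,q(dZ)$ converges, weakly and up to constants, to a harmonic function $\hat q$ with Neumann conditions.

The function $\hat q-\sum_l\zeta(Z-Z_l)\,\xi_l\cdot\nabla\Theta$ has finite Dirichlet integral. So $\hat q$ has a pure dipole singularity at each $Z_l$, and it is determined by images:
$$\nabla\hat q=\sum_{l\in\mathbb Z}s_l\nabla[\xi_l\cdot\nabla\arg(Z-Z_l)].$$
Here $\alpha$ is extended evenly and $\beta$ oddly across the channel walls. Likewise, $\nabla^2\Theta=\sum_ls_l\nabla^2\arg(Z-Z_l)$.

By Eq. (10), $d^2Q(T_l^\nu,W)$ tends to $-\oint(\Theta_\nu\partial_n\hat q-\hat q\,\partial_n\Theta_\nu)$, taken on a small circle about $Z_l$. For $P_\nu=\partial_\nu\arg Z$ and a regular harmonic $f$,
$$\oint(P_\nu\partial_nf-f\partial_nP_\nu)=2\pi(-f_y,f_x)_\nu\big|_{Z=0}.$$
Two dipoles, or two regular functions, contribute nothing. At the point $(0,i)$, the only nonzero second derivative of $\arg Z$ is the mixed one, equal to $1/i^2$. It follows that
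$$d^2Q(T_l^x,W)\to2\pi(\mathcal A\alpha)_l,\qquad d^2Q(T_l^y,W)\to-2\pi(\mathcal A\beta)_l,$$
where
$$(\mathcal A\alpha)_l=\sum_{i\in\mathbb Z\setminus\{0\}}\frac{(-1)^i}{i^2}(\alpha_{l+i}-\alpha_l).$$
The operator $\mathcal A$ multiplies a wave of wave number $\vartheta\in[0,\pi]$ by $\vartheta^2/2$.

Expand $\alpha_l$ in the waves $\cos\vartheta(l+\frac12)$, and $\beta_l$ in the waves $s_l\cos\vartheta(l+\frac12)=\sin(\pi-\vartheta)(l+\frac12)$. Here $\vartheta=m'\pi/k$ with $0\le m'<k$, and only $m'\equiv\pm m$ occur. For the amplitudes $\hat\alpha,\hat\beta$, Eq. (12) becomes
$$\vartheta^2\hat\alpha=-\Lambda\hat\beta,\qquad(\pi-\vartheta)^2\hat\beta=-\Lambda\hat\alpha.$$
Since $\xi\ne0$, we get $\Lambda=\vartheta(\pi-\vartheta)=\pi^2m(k-m)/k^2$. Equality in Eq. (9) supplies the multiplicities for $m\ge1$.

It remains to exclude $m=0$. This class is the problem in a single cell, so we may take $k=1$. Equation (8) gives $\langle Jw,u_x\rangle=\langle Lv,u_x\rangle/\lambda=0$. Write $w=\beta_0T_0^y+r$ as above. Since $Q(w)<0$, Lemma 3 and Eq. (10) give $\beta_0\ne0$ and $\|r\|_*\le C|\beta_0|/d$. Equation (11) then yields $\langle Jw,u_x\rangle=-\pi\beta_0(1+o(1))$, a contradiction for large $d$. This completes (C) and (D).

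**Nonlinear instability.** We use Lyapunov's expansion in exponentials. Let $\lambda$ be the largest growth rate, with real mode $W$.

For $\omega>0$, the operator $\mathcal M(\omega)=L+\omega(\gamma-J)$ maps Neumann functions in $H^2$ to $L^2$. It is a compact perturbation of an invertible constant-coefficient operator, whose symbol has determinant $(s+2+\gamma\omega)(s+\gamma\omega)+\omega^2>0$ for $s\ge0$. So it is invertible for $\omega\ge2\lambda$. The inverses are uniformly bounded, because $L+\Delta$ is bounded and
$$\|[-\Delta+\omega(\gamma-J)]f\|\ge c(\|\Delta f\|+\omega\|f\|).$$

Put $\Psi=u+f$, with $f=\sum_{i\ge1}e^{i\lambda t}f_i$ and $f_1=\epsilon W$, where $i$ is an integer index. Equation (1) becomes $\mathcal M(i\lambda)f_i=-\mathcal N_i$ for $i\ge2$, where $\mathcal N_i$ is the $i$-th coefficient of
$$|f|^2u+2(u\cdot f)f+|f|^2f.$$
Since $H^2$ is an algebra, this is a contraction in $\ell^1(H^2)$ for small $\epsilon$, and $\sum_{i\ge2}\|f_i\|_{H^2}=O(\epsilon^2)$. We obtain a solution for $t\le0$ that tends to $u$ as $t\to-\infty$, with
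$$|\Psi(0)|^2=\rho+2\epsilon\,u\cdot W+O(\epsilon^2)\quad\text{uniformly.}$$

On the line $x=0$, $u\cdot W=b\psi$, where $\psi$ is the second component of $w$. This does not vanish identically, by Lemma 1(c) and $Q(w)<0$. A translate $\rho(x-x_0,y)$ within $O(\epsilon)$ of $\rho$ has $x_0=O(\epsilon)$, since $\rho_x\not\equiv0$. As $\rho$ is even in $x$, such a translate differs from $\rho$ by only $O(\epsilon^2)$ on $x=0$. For small $\epsilon$, $|\Psi(0)|^2$ is therefore at distance at least $c\epsilon$ from all translates, with $c$ now depending on the chain. This proves (E). ∎

## IV. CONCLUSION

We have shown that the stationary chain of two or more alternating vortices is unstable at every spacing, with or without damping. Shifting each vortex along the chain within its own stream-function cell costs no energy to second order, and relaxing the mismatch at the cell walls lowers the energy. The resulting modes grow without oscillation. At large spacing and without damping, the fastest rate is at most $\pi^2/4d^2$ to leading order. The long life reported in Ref. [3] is thus compatible with a slow instability, but the stationary chain studied here is not stable.

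Three questions are not settled. For $d_-\le d\le d_+$ we have only the bounds $k\le n\le Ck$. Our channel is infinitely long and has Neumann walls, whereas Ref. [3] uses a finite box potential. Finally, we prove that the chain is left, but not that its vortices eventually annihilate.
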